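# Exact Kibble-Zurek Dynamics of a Spin-1 Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the quench of a single-mode ferromagnetic spin-1 condensate from the polar to the broken-axisymmetry phase for an exponentially decaying quadratic Zeeman energy. The distribution of the number of excitations is a finite product, exact for every atom number and every quench speed. It gives the finite-size crossover from Kibble-Zurek to adiabatic behavior in closed form, and we prove that the same crossover holds for all smooth ramps, including linear ones. We also derive the onset of excitations with a controlled many-body error. The onset law has no adjustable parameter, and its apparent exponents are consistent with the measured ones, which are steeper than the Kibble-Zurek value $-2/3$.

---

A system swept through a continuous quantum phase transition leaves its ground state because the gap closes at the critical point. The Kibble-Zurek mechanism (KZM) [1, 2] turns this observation into power laws in the sweep rate. As a scaling argument, it leaves open the prefactors, the statistics of the excitations, and the way a finite system becomes adiabatic.

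Anquez *et al.* [3] tested the KZM in a spin-1 $^{87}$Rb condensate occupying one spatial mode, following the theory of Ref. [4]. They found that the onset of spin excitations scales with exponent $-0.80(8)$, against a predicted $-2/3$. They reproduced the difference numerically and left finite-size quantum effects for future work. Slow passage through this transition has since been used for state preparation [5]. Its finite-size behavior has been studied through scaling hypotheses and numerics [6, 7], as has that of the related Lipkin-Meshkov-Glick (LMG) model [8].

The closest analytical results concern other systems. Semiclassical theory gives logarithmically corrected power laws for mean-field transitions [9]. The linearly driven Tavis-Cummings model has been solved exactly [10]. Its mean excitation number has been transferred to nonintegrable models by a semiclassical argument that excludes the crossover to adiabaticity [11]. Pairing Hamiltonians with coupling proportional to $1/t$ have contour-integral solutions [13], which have been evaluated for collections of small spins and for few-level sectors [14].

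In this Letter, we use the fact that the spin-1 condensate is a bosonic pairing model [12] to obtain its excitation statistics at all sizes and speeds. We then prove that the resulting crossover is independent of the ramp shape, and we determine the onset measured in Ref. [3]. To our knowledge the exact distribution, the universality theorem and the error bound for the onset are new. The work is theoretical and assumes a single mode without atom loss. Proofs are in the Supplemental Information.

We set $\hbar=1$ and measure energies in units of the spinor dynamical rate $|c|$. For $N$ atoms with $S_z=0$,

$$H=q\,n-\frac{\hat S^2}{2N},\tag{1}$$

where $q$ is the quadratic Zeeman energy and $n$ counts the atoms in $m_F=\pm1$. The $m_F=0$ fraction is $\rho_0=1-\langle n\rangle/N$. The critical point is $q=2$, and we write $u=2-q$.

The quench time is $T=1/|\dot q|$ at the critical point, which is $|c|\tilde\tau_Q$ in the notation of Ref. [3]. The gap is of order $|u|^{1/2}$, so the KZM places the onset at $u=\hat q\sim T^{-2/3}$. At $q=0$ the $m$th excited level has total spin $S=N-2m$. We call $m$ the number of excitations.

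**Result 1 (exact statistics).** *Let $q(t)=2e^{-t/2T}$, with all atoms in $m_F=0$ as $t\to-\infty$. For every $N$ and every $T>0$, the probabilities $P_m$ of $m$ excitations as $t\to+\infty$ satisfy*

$$P_0+\dots+P_m=\prod_{j=m+1}^{\lfloor N/2\rfloor}\frac{1-y^{\,j}}{1-y^{\,N+1/2-j}},\qquad y=e^{-\eta},\quad \eta=\frac{8\pi T}{N}.\tag{2}$$

An exponentially decaying magnetic field produces this ramp. A more general formula, Eq. (S7), covers any magnetization, antiferromagnetic interactions, and the LMG model in an exponentially decaying transverse field.

Equation (2) also fixes the total lag of the measured population behind its ground-state value $\rho_{0,\rm GS}$:

$$\int_0^\infty(\rho_0-\rho_{0,\rm GS})\,dq=\frac{2}{N^2}\sum_m m\left(N+\tfrac12-m\right)P_m.\tag{3}$$

In the Kibble-Zurek regime $\ln N\le T\ll N$, the variable $\eta m-\ln(1/\eta)$ has the Gumbel distribution function $\exp(-e^{-x})$, and

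$$\frac{\langle m\rangle}{N}\simeq\frac{\ln(N/8\pi T)+\gamma_E}{8\pi T},\qquad \frac{\Delta m}{N}\simeq\frac{1}{8\sqrt6\,T},\tag{4}$$

where $\gamma_E$ is Euler's constant. The width follows a pure power law. The mean carries a logarithm, as in the models of Ref. [9].

When $T$ is of order $N$, only a few quanta are excited and semiclassical theory no longer applies. In this regime the solvable ramp determines the outcome of all others.

**Result 2 (universal crossover).** *Fix $0\le q_f<2<q_0$ and a smooth positive function $v$ on $[q_f,q_0]$ with $v(2)=1$. Start in the ground state at $q_0$ and ramp to $q_f$ with $\dot q=-v(q)/T$. As $N\to\infty$ at fixed $\eta=8\pi T/N$, the final occupation of the $m$th excited level tends to*

$$P_m=e^{-m\eta}\prod_{j>m}\left(1-e^{-j\eta}\right).\tag{5}$$

Equation (5) is the Euler distribution, which Sun and Sinitsyn found in the Tavis-Cummings model [10]. Result 2 shows that it holds for the condensate whether or not the protocol is integrable. In particular it holds for linear ramps, $v=1$.

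The ground-state fidelity is therefore $P_0=\prod_{j\ge1}(1-e^{-8\pi jT/N})$. Because $H$ is real, the reversed ramp has the same fidelity. This is the scaling function behind the crossover at $T\propto N$ found numerically in Ref. [6]. It reaches $1/2$ at $T=0.039N$ and $0.99$ at $T=0.18N$. For a linear sweep from $q=3$ to $q=1$ with $N=480$, the limiting formula gives half fidelity at a duration of 38. Reference [7] reports 33 for this size, the largest in its sweeps.

We now turn to the onset, using the protocol of Ref. [3]. Define

$$\Theta(u)=T\!\int_0^u\!\sqrt{s(2-s)}\,ds,\qquad \varphi=T\!\int_2^{q_0}\!\sqrt{q(q-2)}\,dq,\qquad \kappa=\frac{q_0-1+\sin2\varphi}{\sqrt{q_0(q_0-2)}}.$$

**Result 3 (onset).** *Start with all atoms in $m_F=0$ at a fixed $q_0>2$ and ramp linearly, with $1\le T\le N^{3/7}$. For $0<u\le3/2$ and $\Theta(u)\ge1$,*

$$1-\rho_0=\mathcal N(u)\left[1+O\!\left(\frac1\Theta+\frac{\mathcal N}{u}\right)\right],\qquad \mathcal N(u)=\frac{\kappa\,e^{2\Theta(u)}}{N\sqrt{u(2-u)}}.\tag{6}$$

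*The implied constant depends only on $q_0$.*

The leading term is the linear amplification of quantum noise [4], which is known to delay ordering logarithmically [15]. The error term shows that it describes the many-body evolution until $1-\rho_0$ is a small fixed fraction of its ground-state value $u/4$. A threshold $1-\rho_0=\theta$ is thus first crossed at the point $\hat q$ given by

$$\Lambda\equiv2\Theta(\hat q)=\ln\frac{\theta N\sqrt{\hat q(2-\hat q)}}{\kappa}+O\!\left(\frac1\Lambda+\frac\theta{\hat q}\right),\tag{7}$$

provided the error term is small. For small $\hat q$ this reads $\hat q\simeq\frac12(3\Lambda/2T)^{2/3}$.

Differentiating the leading part of Eq. (7) at constant $\kappa$ gives the apparent exponent $\beta=d\ln\hat q/d\ln T$:

$$-\frac1\beta=\frac{\hat q\,\Theta'(\hat q)}{\Theta(\hat q)}-\frac{1-\hat q}{(2-\hat q)\Lambda}\simeq\frac32-\frac{3\hat q}{20}-\frac1{2\Lambda}.\tag{8}$$

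Both corrections make $\beta$ more negative than $-2/3$.

For comparison with Ref. [3], take $N=4\times10^4$, $\theta=0.01$, $|c|=2\pi\times8.2$ Hz and $\kappa=1$, the value for a high starting field. At $\tilde\tau_Q=0.05$, $0.28$ and $1.24$ s, Eq. (7) gives $\hat q\approx1.36$, $0.37$ and $0.125$.

| Range of $\tilde\tau_Q$ | Slope from Eq. (7) | Ref. [3] |
|---|---|---|
| 0.05–0.28 s | $-0.76$ | $-0.76(4)$, ideal simulation |
| 0.05–1.24 s | $-0.74$ | $-0.80(8)$, experiment |

The comparison is indicative, since we have not evaluated the constant in the error term and the experiment started at $q_0=2.2$. For that starting point $\kappa$ oscillates with $T$ between $0.3$ and $3.3$. This gives an analytic form to the oscillations of $\hat q$ seen in the simulations of Ref. [3].

In summary, the quench of a spin-1 condensate is exactly solvable for an exponential ramp, and the solution fixes the finite-size crossover for every smooth ramp. The onset law includes the prefactor and the leading corrections to the KZM exponent. Proving Eq. (4) for linear ramps over its whole range, and including atom loss, remain open.

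---

# SUPPLEMENTAL INFORMATION

We first set up the pair basis and then prove Results 1, 2 and 3 in order. Constants $C$ may change from line to line but do not depend on $N$ or $T$.

## Methods

**Pair basis**

Allow a magnetization $M\ge0$ and write $N=2L+M+\epsilon$ with $\epsilon\in\{0,1\}$. Let $|k,l\rangle$ have populations $(N_1,N_0,N_{-1})=(k+M,\,2l+\epsilon,\,k)$. Put $a=M+1$ and $b=\epsilon+\frac12$. The operator $K=\frac12\hat a_0^2-\hat a_1\hat a_{-1}$ satisfies

$$K|k,l\rangle=\sqrt{l(l+b-1)}\,|k,l-1\rangle-\sqrt{k(k+a-1)}\,|k-1,l\rangle$$

and $[K,K^\dagger]=a+b+2(k+l)$.

With $B=K^\dagger K$ one has $\hat S^2=N(N+1)-4B$. On the states $|k\rangle\equiv|k,l=L-k\rangle$, up to a multiple of the identity,

$$H=2q\hat k+\frac2NB,\tag{S1}$$

$$B_{kk}=k(k+a-1)+l(l+b-1),\qquad B_{k,k+1}=-\sqrt{(k+1)(k+a)\,l\,(l+b-1)}.$$

The LMG Hamiltonian $-qJ_z-2J_x^2/N$ for spin $N/2$ has the same form, with $a=\frac12$ and $N=2L+\epsilon$. Indeed, in Schwinger bosons $4J_x^2=N^2-4K^\dagger K$ with $K=\frac12(\hat a_0^2-\hat a_1^2)$.

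**Zero-field eigenstates**

Let $(x)_j=x(x+1)\cdots(x+j-1)$ and $d_{kl}=[k!\,(a)_k\,l!\,(b)_l]^{1/2}$. For $0\le m\le L$ put

$$r=L-m,\qquad\sigma=a+b+2r.$$

The vector $\Omega_r=\sum_{k+l=r}|k,l\rangle/d_{kl}$ is annihilated by $K$. By the Chu-Vandermonde sum, $\|\Omega_r\|^2=(a+b+r-1)_r/[r!\,(a)_r(b)_r]$.

The commutator shows that $K^{\dagger m}\Omega_r$ is an eigenvector of $B$ with eigenvalue $\mu_m=m(\sigma+m-1)$ and squared norm $m!\,(\sigma)_m\|\Omega_r\|^2$. Its $k=0$ component is $d_{0L}/d_{0r}^2$. The normalized eigenvector $e_m$ therefore obeys

$$|\langle0|e_m\rangle|^2=\frac{(a)_r\,(b+r)_m\,(r+1)_m}{(a+b+r-1)_r\,(\sigma)_m\,(1)_m}.\tag{S2}$$

**Zero magnetization**

For $M=0$ we have $n=2k$ and $H=qn-X$, where $X=\hat S^2/2N\ge0$. The diagonal and off-diagonal entries of $X$ are

$$D_k=n+1-W_k,\qquad W_k=\frac{n^2+n/2}{N},\qquad J_k=\frac{k+1}{N}\sqrt{N_0(N_0-1)},\tag{S3}$$

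with $N_0=N-n$.

## Exponential Ramps

We use the integral solutions of Ref. [13]. The evaluation of their limits by Selberg integrals follows the approach of Ref. [16], which treats the case without an irregular singular point.

**Connection problem**

Put $\tau=2T$, $g=2\tau/N$, $w=-2i\tau q$ and $\gamma=-ig$, so that $y=e^{-2\pi g}$. The Schrödinger equation becomes

$$w\,\partial_w\psi=-(w\hat k+\gamma B)\psi.\tag{S4}$$

We study it for complex $w$ and $\gamma$.

At $w=0$ there is a Frobenius solution $\phi_m=w^{-\gamma\mu_m}\sum_jc_jw^j$, with $c_0=e_m$ and $[j+\gamma(B-\mu_m)]c_j=-\hat kc_{j-1}$. It is unique and holomorphic in $\gamma$ outside a discrete set of nonzero rational values.

At infinity, the adjoint equation $w\,\partial_w\chi=\chi(w\hat k+\gamma B)$ has a row solution

$$\chi=w^{\gamma B_{00}}\left[\langle0|+O(1/w)\right],\qquad \mathrm{Re}\,w\ge0,$$

which is entire in $\gamma$. To construct it, write $\chi=w^{\gamma B_{00}}\tilde\chi\,(1+F/w)$, where $[\hat k,F]$ equals the off-diagonal part of $\gamma B$. The equation for $\tilde\chi$ is diagonal up to a matrix $Q(w)=O(w^{-2})$, and it is solved by

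$$\tilde\chi_k(w)=\delta_{k0}-\int_0^\infty e^{-ks}(1+s/w)^{-\gamma(B_{kk}-B_{00})}\,(\tilde\chi Q)_k(w+s)\,ds.$$

This equation is a contraction for large $|w|$, uniformly for $\gamma$ in compact sets.

The product $\mathcal C_m(\gamma)=\chi\phi_m$ is independent of $w$. For $\gamma=-ig$ and $\arg w=-\pi/2$, the vector $\chi^\dagger$ is the physical solution starting in $|0\rangle$, with norm $e^{-\pi gB_{00}/2}$. Likewise $\phi_m$ is the solution ending in $e_m$, with norm $e^{\pi g\mu_m/2}$. Hence

$$P_m=|\mathcal C_m(-ig)|^2\,e^{\pi g(B_{00}-\mu_m)}.\tag{S5}$$

By analyticity it suffices to compute $\mathcal C_m$ for irrational $\gamma>2$, using $w>0$.

**Integral solution**

Integrate $r$ variables over $0<t_1<\dots<t_r<1$. Integrate $t_{r+1},\dots,t_L$ counterclockwise along the boundaries of successively larger tubular neighborhoods of $[0,\infty)$. Define

$$\Phi=\prod_je^{-wt_j}(\pm t_j)^{\gamma b}(1-t_j)^{\gamma a}\prod_{i<j}\left[\pm(t_j-t_i)\right]^{2\gamma},$$

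with the upper signs for $j\le r$, the lower signs for $j>r$, and principal branches. For $I\subset\{1,\dots,L\}$ let

$$\omega_I=\prod_{i\in I}\frac1{1-t_i}\prod_{j\notin I}\frac1{t_j},\qquad f_k=\sum_{|I|=k}\int\Phi\,\omega_I\,d^Lt.$$

Let $\delta_j=1$ for $j\in I$ and $\delta_j=0$ otherwise. The product $(t_j-\delta_j)\omega_I$ does not depend on $t_j$, and $\Phi\omega_I$ vanishes on the boundary. Integration by parts gives

$$\sum_{|I|=k}\int\Phi\,\omega_I\sum_j(t_j-\delta_j)\,\partial_j\ln\Phi\;d^Lt=0.$$

The factors of $\Phi$ contribute to this sum as follows.

- The exponentials give $wf_k'+wkf_k$.
- The powers of $t_j$ give $\gamma b\,[lf_k-(l+1)f_{k-1}]$.
- The powers of $1-t_j$ give $\gamma a\,[kf_k-(k+1)f_{k+1}]$.
- Pairs with both indices inside $I$, or both outside, give $\gamma[k(k-1)+l(l-1)]f_k$.
- Mixed pairs give $-\gamma[l(l+1)f_{k-1}+k(k+1)f_{k+1}]$.

The last item follows by combining sets that differ by the exchange of $i$ and $j$:

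$$\frac{t_i-1-t_j}{(t_i-t_j)(1-t_i)t_j}+(i\leftrightarrow j)=-\frac1{t_it_j}-\frac1{(1-t_i)(1-t_j)}.$$

Adding the contributions,

$$wf_k'=-wkf_k-\gamma\left[B_{kk}f_k-(l+1)(l+b)f_{k-1}-(k+1)(k+a)f_{k+1}\right].$$

Thus $\psi_k=d_{kl}f_k$ solves Eq. (S4).

**The two limits**

We use Selberg's integral and its Laguerre form [17]. With $\mathcal V=\prod_{i<j}|t_i-t_j|^{2\gamma}$ and $r$ ordered variables, they read

$$\mathcal L_r(s)=\int_{(0,\infty)}\mathcal V\prod_jt_j^{\gamma s-1}e^{-t_j}\,dt_j=\prod_{j=0}^{r-1}\frac{\Gamma(\gamma(s+j))\,\Gamma(\gamma(j+1))}{\Gamma(\gamma)},$$

$$\mathcal S_r=\int_{(0,1)}\mathcal V\prod_jt_j^{\gamma b-1}(1-t_j)^{\gamma a}\,dt_j=\mathcal L_r(b)\prod_{j=0}^{r-1}\frac{\Gamma(1+\gamma(a+j))}{\Gamma(1+\gamma(a+b+r-1+j))}.$$

Suppose $j$ variables lie on the positive axis, and collapse onto it the next loop, with weight $(-t)^{\gamma s}e^{-t}dt/t$. When $p$ variables lie to the left of $t$, the two sides of the cut give the factor $2i\sin\pi\gamma(s+2p)$. The sum over $p=0,\dots,j$ is $2i\sin[\pi\gamma(s+j)]\sin[\pi\gamma(j+1)]/\sin\pi\gamma$. By the reflection formula, the loop multiplies $\mathcal L_j(s)$ by

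$$h_j(s)=\frac{2\pi i\,\Gamma(1-\gamma)}{\Gamma(1-\gamma(s+j))\,\Gamma(1-\gamma(j+1))}.$$

For small $w$, rescale only the loop variables by $1/w$, keeping the rescaled loops at distance at least 1 from $[0,\infty)$. This extracts $w^{-\gamma\mu_m}$ and leaves a function holomorphic in $|w|<1$. So $\psi$ is a multiple of $\phi_m$, and

$$\lim_{w\to0}w^{\gamma\mu_m}f_0=\mathcal S_r\prod_{j=0}^{m-1}h_j(\sigma).$$

For $w\to+\infty$, collapse all loops. Regions with some $t_j>1$ are exponentially small. Rescaling all variables by $1/w$ gives $f_k=O(w^{-\gamma B_{00}-k})$ and

$$\lim_{w\to+\infty}w^{\gamma B_{00}}f_0=\mathcal L_r(b)\prod_{j=r}^{L-1}h_j(b).$$

The ratio of the second limit to the first is

$$\frac{\mathcal C_m}{\langle0|e_m\rangle}=\prod_{j=0}^{r-1}\frac{\Gamma(1+\gamma(a+b+r-1+j))}{\Gamma(1+\gamma(a+j))}\prod_{j=0}^{m-1}\frac{\Gamma(1-\gamma(\sigma+j))\,\Gamma(1-\gamma(1+j))}{\Gamma(1-\gamma(b+r+j))\,\Gamma(1-\gamma(r+1+j))}.\tag{S6}$$

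**Probabilities**

Set $\gamma=-ig$ and use $|\Gamma(1+igx)|^2=\pi gx/\sinh\pi gx$. Then $|\mathcal C_m|^2$ is Eq. (S2) with every factor $x$ replaced by $\sinh\pi gx=\frac12e^{\pi gx}(1-y^x)$.

In Eq. (S2), the sum of the numerator factors minus the sum of the denominator factors is $-r(b+r-1)-am$. Also $B_{00}-\mu_m=r(b+r-1)-am$. With $[x]_j=\prod_{i=0}^{j-1}(1-y^{x+i})$, Eq. (S5) becomes

$$P_m=y^{am}\,\frac{[a]_r\,[b+r]_m\,[r+1]_m}{[a+b+r-1]_r\,[\sigma]_m\,[1]_m}.\tag{S7}$$

The sign of $g$ was not used, so antiferromagnetic interactions are covered by $y\to1/y$.

For $M=0$ we have $a=1$. Then $[1]_r[r+1]_m=[1]_L$ and $[b+r]_r(1-y^{b+2r})[\sigma]_m=[b+r]_m[b+L]_{r+1}$, so

$$P_m=y^m\left(1-y^{N+1/2-2m}\right)\frac{[m+1]_r}{[b+L]_{r+1}}.$$

This equals the right side of Eq. (2) minus the same expression at $m-1$. That expression vanishes at $m=-1$, which proves Result 1. The normalization $\sum_mP_m=1$ was never imposed, and Eq. (2) at $m=L$ confirms it.

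**Consequences**

Let $E_0$ be the ground-state energy. Along the ramp, $d(\langle H\rangle-E_0)/dq=-N(\rho_0-\rho_{0,\rm GS})$. The excess energy vanishes as $q\to\infty$ and tends to $2\langle\mu_m\rangle/N$ as $q\to0$. This gives Eq. (3).

The inequality $\prod(1-x_j)\ge1-\sum x_j$ shows that Eq. (2) differs from $\prod_{j>m}(1-y^j)$ by at most $2e^{-4\pi T}/(1-y)$. This is $O(N^{-11})$ for $T\ge\ln N$, and it gives Eq. (5) for the exponential ramp.

As $\eta\to0$ with $x=\eta m-\ln(1/\eta)$ fixed, $\sum_{j>m}\ln(1-y^j)\to-e^{-x}$, which is the Gumbel law. By Euler's identity, Eq. (5) has generating function $\langle s^m\rangle=\prod_{j\ge1}(1-y^j)/(1-sy^j)$. Its mean is $\sum_j(e^{j\eta}-1)^{-1}\simeq[\ln(1/\eta)+\gamma_E]/\eta$. Its variance is $\sum_j[2\sinh(j\eta/2)]^{-2}\simeq\pi^2/6\eta^2$. These give Eq. (4).

## Ramps of Arbitrary Shape

Fix $m$ and $\eta$, and split the ramp at $|u|=RN^{-2/3}$ with $R$ large. We show that the evolution is adiabatic outside this window and independent of $v$ inside it. Constants may depend on $m$, $\eta$ and the ramp shape, but not on $R$.

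**Energy gaps**

Equation (S3) gives

$$\langle\psi|H|\psi\rangle=\sum_kJ_k|\psi_{k+1}-\psi_k|^2+\sum_kV_k|\psi_k|^2,$$

$$V_k=-2-un+\frac{2n^2+n}N+O\!\left(\frac1{N_0+1}\right).\tag{S8}$$

The error is $O(1/N)$ for $n\le3N/4$. For larger $n$ it is negligible against the height of $V$ above its minimum.

Let $\Delta=|u|^{1/2}$. Define a center $\bar n$, a width $s$ and a field scale $\ell$ by

$$(\bar n,s,\ell)=\begin{cases}\left(\tfrac14(Nu-1),\ \sqrt{N\Delta},\ \sqrt{\Delta/N}\right),&u>0,\\[2pt]\left(0,\ 1/\Delta,\ |u|\right),&u<0,\end{cases}$$

and put $V_*=-2-2\bar n^2/N$. Outside the window, Eq. (S8) bounds $H-V_*+\Delta/2$ below by $(n-\bar n)^2/N$ for $u>0$, and by $|u|n$ for $u<0$. In both cases

$$\ell\,|n-\bar n|\le H-V_*+\Delta.\tag{S9}$$

The low eigenvalues follow by localization [18]. Take a smooth partition of unity that switches between $|n-\bar n|=\Gamma s$ and $2\Gamma s$, with $\Gamma$ large. The localization error is $O(\Delta/\Gamma)$. In the outer region $V-V_*\ge\Gamma\Delta/2$. In the inner region, as $N|u|^{3/2}\to\infty$, there are two cases.

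- For $u>0$, $J_k=\frac{Nu}8(1-\frac u4)[1+o(1)]$. In the variable $x=(n-\bar n)/s$, the form $(H-V_*)/\Delta$ is a finite-difference version of $-\frac12(1-\frac u4)\partial_x^2+2x^2$, with mesh $2/s\to0$.
- For $u<0$, $J_k=(k+1)[1+o(1)]$ and $V_k-V_*=|u|n+o(\Delta)$. This is the two-mode Bogoliubov Hamiltonian.

The min-max principle, followed by $\Gamma\to\infty$, gives for each fixed $j$

$$E_j-V_*=o(\Delta)+\begin{cases}(j+\frac12)\sqrt{4-q^2},&u>0,\\(2j+1)\sqrt{q(q-2)}-(q-2),&u<0,\end{cases}$$

uniformly for bounded $q\ge0$. For large $R$, level $m$ therefore lies within $C\Delta$ of $V_*$ and is at least $\Delta/C$ from all other levels.

**Outside the window**

Let $e(q)$ be the real normalized eigenvector of level $m$, with energy $E$. Let $\mathcal R$ be the inverse of $H-E$ on the complement of $e$, and zero on $e$.

Consider the resolvent on a circle about $E$ whose radius is half the lower bound on the gap. By Eq. (S9), its Neumann series in the perturbation $(q'-q)(n-\bar n)$ converges for complex $|q'-q|\le\ell/C$. Cauchy's estimates then give

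$$\|\partial_q^je\|\le C\ell^{-j},\qquad\|\partial_q^j\mathcal R\|\le C\ell^{-j}/\Delta\qquad(j\le3).$$

We carry the adiabatic expansion [19] to second order. Put

$$e^{(1)}=i\mathcal R\dot e,\qquad e^{(2)}=i\mathcal R\dot e^{(1)},\qquad\varepsilon=-\langle\dot e|\mathcal R|\dot e\rangle.$$

Applying $i\partial_t-H$ to $\exp[-i\int(E+\varepsilon)dt]\,(e+e^{(1)}+e^{(2)})$ leaves the remainder $i\dot e^{(2)}+\varepsilon(e^{(1)}+e^{(2)})$, times the phase.

With $\delta=1/(T\ell\Delta)$, the corrections to $e$ are $O(\delta)$, and the time integral of the remainder is at most $C\int\delta^2\,dq/\ell$. Since $T\propto N$, $\delta$ is of order $(Nu^{3/2})^{-1/2}$ for $u>0$ and $(N|u|^{3/2})^{-1}$ for $u<0$. Both errors are thus $O(R^{-3/4})$. By unitarity, the modulus of the amplitude in level $m$ is conserved to this accuracy on each side of the window. Taking $m=0$, the state enters the window within $O(R^{-3/4})$ of the ground state, up to a phase.

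These estimates need no lower bound on $v$, so they cover the exponential ramp, $v=q/2$, down to $q=0$. At large $q$, the bound $\|X\psi\|\le C\|(n+1)\psi\|$ makes $X$ a small perturbation of $qn$. The same argument then applies with $\Delta,\ell\propto q$, and the tail $q\to\infty$ adds an error $O(1/T)$.

**Inside the window**

Start in the ground state at the entrance, and let $h=\|(H+2)\psi\|$. Initially $h=o(1)$.

In the window, Eq. (S8) gives $H+2\ge n^2/N-1$ for large $N$. Hence $|dh/dq|\le\|n\psi\|\le\sqrt{N(h+1)}$. The window has width $2RN^{-2/3}$, so $h\le1$ throughout for large $N$.

Up to a phase, $\partial_q\psi=i(T/v)(H+2)\psi$. The functions $1/v$ of two ramps differ by $O(|u|)$. By Duhamel's formula, their states at the exit differ by at most $CT(RN^{-2/3})^2=O(R^2N^{-1/3})$.

The final $P_m$ therefore differs from that of the exponential ramp by $O(R^{-3/4}+R^2N^{-1/3})$. Letting $N\to\infty$ and then $R\to\infty$ proves Result 2.

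## Onset of Excitations

**Operator relations**

Write $X=D+A+A^\dagger$ with $A^\dagger|k\rangle=J_k|k+1\rangle$. Define $Y=i[n,X]=2i(A^\dagger-A)$ and $Z=2(n+1)-X$. The Heisenberg equations are

$$\dot X=qY,\qquad\dot Z=uY,\qquad\dot Y=2uX+2qZ+\mathcal E.\tag{S10}$$

The last follows from $i[H,Y]=-4q(A+A^\dagger)+2[D,A^\dagger-A]+4[A,A^\dagger]$. By Eq. (S3), $\mathcal E$ is tridiagonal with entries $O((n+1)^2/N)$, so

$$|\langle\mathcal E\rangle|\le\frac CN\|(n+1)\psi\|^2.\tag{S11}$$

To control the right side, expand $Y^2=8\{A,A^\dagger\}-4(X-D)^2$:

$$Y^2=2\{X,Z\}-4\{X,W\}+\frac4{N^2}\left[N_0^2-(6k+2)N_0+3k^2\right].$$

The last term is at most 4. Moreover $\{X,W\}=2\sqrt WX\sqrt W+[\sqrt W,[\sqrt W,X]]$. The first part is nonnegative, and the second is tridiagonal with entries at most $5J_k/N\le5$. So there is an absolute constant $C_0$ with

$$0\le Y^2\le2\{X,Z\}+4C_0^2.\tag{S12}$$

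For a solution of norm at most 1, put $\xi=\|X\psi\|+C_0T^{1/3}$ and $\zeta=\|Z\psi\|+C_0T^{-1/3}$. Equation (S12) gives $\|Y\psi\|\le2\sqrt{\xi\zeta}$. Equation (S10) then yields the closed inequalities

$$\frac d{dt}\sqrt\xi\le q\sqrt\zeta,\qquad\frac d{dt}\sqrt\zeta\le|u|\sqrt\xi.\tag{S13}$$

**Linearized dynamics**

The Bogoliubov model has $W=0$ and $J_k=k+1$ for all $k\ge0$, so that $\mathcal E=0$. It is a two-dimensional oscillator in which $X$ and $Z$ are the squared position and momentum. Its state $\psi_B$ stays Gaussian, with $\langle X\rangle=|x|^2$ and $\langle Z\rangle=|p|^2$, where

$$\dot x=qp,\qquad\dot p=ux,\qquad(x,p)=(1,i)\ \text{at }q=q_0.\tag{S14}$$

The mean population is $n_B=(|x|^2+|p|^2)/2-1$.

In the variable $\int q\,du$, Eq. (S14) reads $x''=T^2(u/q)x$, with one simple turning point. The uniform Airy approximation [20] holds with error $O(1/T)$ and has two consequences that we use.

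First, let $\lambda=\max(|u|,T^{-2/3})^{1/2}$, and set $\Theta=0$ for $u<0$. In the variables $(\lambda^{1/2}x,\lambda^{-1/2}p)$, the propagator from $t'$ to $t\ge t'$ is bounded by $Ce^{\Theta(t)-\Theta(t')}$.

Second, let $\omega=|u/q|^{1/2}$ and $\alpha=\frac\pi4+T\int_2^q\sqrt{q'(q'-2)}\,dq'$. The solution $\omega^{-1/2}\cos\alpha$ on the polar side continues to $\omega^{-1/2}e^\Theta$, while $\omega^{-1/2}\sin\alpha$ continues to the decaying solution. For the initial data in Eq. (S14), the coefficient of the first has squared modulus $\omega\cos^2\alpha+\omega^{-1}\sin^2\alpha$ at $q=q_0$, which equals $\kappa$. Hence, for $\Theta\ge1$,

$$n_B=N\mathcal N(u)\left[1+O(1/\Theta)\right].\tag{S15}$$

**Polar phase**

We begin with a rough bound on the exact propagator for $u\le0$. Take any solution with $\|(n+1)\psi\|\le1$ at some starting time. The operator $G=Z+\omega^2X=2(H+q)/q$ commutes with $H$, so

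$$\frac d{dt}\langle G^2\rangle=\frac{d\omega^2}{dt}\,\langle\{X,G\}\rangle.$$

Here $\omega^2$ decreases within $[0,1]$, and $\{X,G\}\ge\{X,Z\}\ge-2C_0^2$ by Eq. (S12). So $\langle G^2\rangle\le C$, which gives $\|Z\psi\|\le C$ and $\|X\psi\|\le C/|u|$. On the last stretch $|u|\le T^{-2/3}$, of duration $T^{1/3}$, Eq. (S13) gives $\xi\le CT^{2/3}$. The propagator therefore has norm at most $CT^{2/3}$ with respect to $\|(n+1)\,\cdot\,\|$.

Now let $\psi$ be the solution in Result 3, and let $\Pi$ be the truncation to $k\le L$. The matrix $X\Pi-\Pi X_B$ is tridiagonal with entries $O((n+1)^2/N)$. The Gaussian state satisfies $\|(n+1)^j\psi_B\|\le C\lambda^{-j}$ for $j\le3$. Duhamel's formula gives

$$\|(n+1)(\psi-\Pi\psi_B)\|\le\frac{CT^{2/3}}N\int\lambda^{-3}dt\le\frac{CT^2}N\le CT^{-1/3},$$

where the last step uses $T\le N^{3/7}$. Since $\|X_B\psi_B\|=\sqrt2|x|^2$ and $\|Z_B\psi_B\|=\sqrt2|p|^2$, it follows that $\xi\le C/\lambda$ and $\zeta\le C\lambda$ up to the critical point.

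**Broken-axisymmetry phase**

For $u\ge0$ the coefficients in Eq. (S13) are nonnegative and equal to those in Eq. (S14). So $(\sqrt\xi,\sqrt\zeta)$ is bounded by the linear solution with the same values at $u=0$. Together with the polar estimate, this gives at all times

$$\|(n+1)\psi\|\le\tfrac12(\xi+\zeta)\le Ce^{2\Theta}/\lambda.\tag{S16}$$

Finally, take expectation values in Eq. (S10) and treat $\langle\mathcal E\rangle$ as a source. The homogeneous system is solved by $(x^2,2xp,p^2)$ for any solution of the equations in (S14). A unit change in $\langle Y\rangle$ at $t'$ therefore changes $\langle n\rangle$ at $t$ by at most $Ce^{2\Theta(t)-2\Theta(t')}/\lambda(t)$.

For $\Theta\ge1$ we have $\lambda^2=u$, and Eqs. (S11) and (S16) give

$$\frac{|\langle n\rangle-n_B|}{N\mathcal N}\le\frac CN\int^t\frac{e^{2\Theta}}{\lambda^2}\,dt'\le\frac CN\left[T\ln2T+\frac{e^{2\Theta}}{u^{3/2}}\right]\le C\left[\frac1\Theta+\frac{\mathcal N}u\right].$$

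With Eq. (S15) this proves Result 3. For large $\Lambda$, Eq. (S16) excludes a threshold crossing before $\mathcal N$ is of order $\theta$. Taking the logarithm of Eq. (6) at the first crossing then gives Eq. (7).
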